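\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cat}[1]{\boldsymbol{\mathscr{#1}}}
\newcommand{\CA}{\cat A}
\newcommand{\CX}{\cat X}
\newcommand{\CP}{\cat P}
\newcommand{\DB}{\cat{DB}}
\newcommand{\DPB}{\cat{DPB}}
\newcommand{\A}{\mathbf A}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Lalg}{\mathbf L}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\two}{\mathbf 2}
\newcommand{\four}{\mathbf 4}
\newcommand{\twoT}{{\underset{\sim}{\mathbf 2}}}
\newcommand{\fourT}{{\underset{\sim}{\mathbf 4}}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\IScP}{\mathbb{IS}_{\mathrm c}\mathbb P^+}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{An elementary proof of the natural dualities for distributive bilattices}
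\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrer and Priestley showed that the knowledge order on the four-element bilattice yields a strong duality between distributive bilattices and Priestley spaces, the spaces being doubly pointed when bounds are omitted. This paper gives a short proof from the axioms which treats both cases at once. Only the Prime Ideal Theorem and elementary facts about compactness are assumed. No duality theorem, not even Priestley's, and no structure theorem for bilattices is used. The argument also gives the dualities for distributive pre-bilattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a direct proof of the principal result of Cabrer and Priestley's study of distributive bilattices \cite[Theorems~4.2 and~5.4]{CP}. A bilattice carries a truth order, a knowledge order and a negation. The result says that a distributive bilattice can be recovered from the space of its homomorphisms into the four-element bilattice, ordered pointwise by knowledge. It says further that every Priestley space (doubly pointed, in the unbounded case) arises in this way, and that the resulting dual equivalence is a strong duality.

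Section~\ref{sec:alg} introduces the algebras and proves the one lemma we need about them. Section~\ref{sec:frame} defines the functors, and Section~\ref{sec:main} proves the theorem. The product representation is read off in Section~\ref{sec:prod}, and Section~\ref{sec:pre} deals with algebras without negation.

Two routes to the theorem are known to us. The original one passes through Priestley duality, the Piggyback Duality Theorem and a general criterion for strong duality. In the unbounded case it also lists the subalgebras of the square of the generator and removes surplus relations by entailment. (Piggybacking without bounds is developed further in \cite{CPpig}, where strongness is not pursued.) The second route, the more economical, is that of \cite{CPtrans}. One first shows that the product representation gives a categorical equivalence between distributive lattices and distributive bilattices \cite{CPprod}, and then transfers Priestley duality and its strongness along this equivalence. The earlier dualities for bounded bilattices in \cite{MPSV,JR} also rest on Priestley duality and the product representation. For the history of the latter see \cite{Dav}, and for its unbounded form see \cite{BR}.

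Each of these routes starts from a duality for lattices and builds machinery to carry it over to bilattices. Our observation is that nothing needs to be carried over. The two classical compactness arguments behind Priestley duality \cite{Pri} work on the bilattice itself, each at the cost of one short calculation with the truth order. One of them gives both the duality and the injectivity of the alter ego, and the other gives fullness. The remaining ingredient, that homomorphisms into the four-element bilattice separate points, comes from one application of the distributive law.

\section{Distributive pre-bilattices and bilattices}\label{sec:alg}

An \emph{unbounded distributive pre-bilattice} is a non-empty algebra $\A=(A;\lor_t,\land_t,\lor_k,\land_k)$ in which $\A_t=(A;\lor_t,\land_t)$ and $\A_k=(A;\lor_k,\land_k)$ are lattices and all distributive laws between the four operations hold. The two orders are written $\leq_t$ and $\leq_k$. A \emph{negation} is an involution $\neg$ which preserves $\lor_k$ and $\land_k$ and interchanges $\lor_t$ and $\land_t$. Adding one gives an \emph{unbounded distributive bilattice}. These algebras form the varieties $\DPB_u$ and $\DB_u$, respectively. Adding constants $0_t,1_t,0_k,1_k$ for the bounds of the two lattices gives the varieties $\DPB$ and $\DB$.

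Let $\two$ be the lattice on $\{0,1\}$ with $0<1$. There are two pre-bilattices with knowledge lattice $\two$: in $\two^+$ the truth order agrees with the knowledge order, and in $\two^-$ it is the reverse. The bilattice $\four$ is $\two^+\times\two^-$ with the negation $\neg(a_1,a_2)=(a_2,a_1)$. Thus
\begin{equation}\label{eq:ops}
\begin{aligned}
a\lor_k b&=(a_1\lor b_1,\ a_2\lor b_2), &\qquad a\lor_t b&=(a_1\lor b_1,\ a_2\land b_2),\\
a\land_k b&=(a_1\land b_1,\ a_2\land b_2), & a\land_t b&=(a_1\land b_1,\ a_2\lor b_2).
\end{aligned}
\end{equation}
We use the same names for these algebras whether or not bounds are in the type. The binary string $ij$ of \cite{CP} is our pair $(i,1-j)$.

The following fact is known: see \cite{JR}, and compare Arnold \cite[Theorem~16]{Arn}. In \cite{CP} it is deduced from an analysis of congruence classes. We use instead the maps $a\mapsto a\land d$ and $a\mapsto a\lor d$, familiar from the usual proof that $\two$ is the only subdirectly irreducible distributive lattice.

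\begin{lem}\label{lem:prime}
Let $\A$ belong to $\DPB$ or $\DPB_u$. Every lattice homomorphism $u$ from $\A_k$ onto $\two$ is a homomorphism from $\A$ onto $\two^+$ or onto $\two^-$. Such maps separate the points of $\A$.
\end{lem}

\begin{proof}
Let $a,b,c\in A$ and let $\star$ be $\lor_t$ or $\land_t$. If $u(a)=u(b)=1$, put $d=a\land_k b$. By distributivity,
\begin{equation}\label{eq:dist}
(a\star c)\land_k d=d\star(c\land_k d)=(b\star c)\land_k d.
\end{equation}
Since $u(d)=1$, this gives $u(a\star c)=u(b\star c)$. If $u(a)=u(b)=0$, use $\lor_k$ in place of $\land_k$. Hence $\ker u$ is a congruence of $\A_t$, and in the two-element quotient lattice either $0<_t1$ or $1<_t0$. Any bounds are preserved because $u$ is onto. The last assertion is the Prime Ideal Theorem for the distributive lattice $\A_k$.
\end{proof}

In the bounded case \cite{CP} omits the knowledge operations from the type. There $a\lor_k b$ is defined as $(a\land_t b\land_t 0_k)\lor_t((a\lor_t b)\land_t 1_k)$, and $a\land_k b$ by the same term with $0_k$ and $1_k$ interchanged. These identities hold in $\two^+$ and $\two^-$, and so throughout $\DPB$ by the lemma. The two conventions therefore give the same categories.

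\section{The natural duality framework}\label{sec:frame}

This section only fixes definitions. A \emph{Priestley space} is a compact space with a partial order such that, whenever $p\nleqslant q$, some clopen up-set contains $p$ and not $q$. With the continuous order-preserving maps, these spaces form the category $\CP$. The objects of $\CP_{01}$ are the Priestley spaces with a least element $\bot$ and a greatest element $\top\ne\bot$. Its morphisms must also preserve these points, and substructures must contain them.

From now until Section~\ref{sec:pre}, the pair $(\CA,\CX)$ is either
\[
(\DB,\CP)\quad\text{(the \emph{bounded case})}\qquad\text{or}\qquad(\DB_u,\CP_{01})\quad\text{(the \emph{unbounded case})}.
\]
The \emph{alter ego} $\fourT\in\CX$ is the discrete space $\{0,1\}^2$ ordered by $\leq_k$, with $\bot=(0,0)$ and $\top=(1,1)$ distinguished in the unbounded case. It is the square of the two-element chain $\twoT\in\CX$. As usual, $\ISP(\four)$ is the class of algebras embeddable in powers of $\four$, and $\IScP(\fourT)$ is the class of isomorphic copies of closed substructures of powers $\fourT^S$ with $S\neq\varnothing$.

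The operations of $\four$ preserve $\leq_k$, and in the unbounded case $\{\bot\}$ and $\{\top\}$ are subalgebras. So, for $\A\in\CA$ and $\X\in\CX$, the hom-sets
\[
\D(\A)=\CA(\A,\four)\qquad\text{and}\qquad\E(\X)=\CX(\X,\fourT)
\]
are a closed substructure of $\fourT^A$ and a subalgebra of $\four^X$, respectively. Acting on morphisms by composition, $\D$ and $\E$ are contravariant functors. The \emph{evaluation maps}
\[
e_\A\colon\A\to\E\D(\A),\quad e_\A(a)(x)=x(a),\qquad
\varepsilon_\X\colon\X\to\D\E(\X),\quad\varepsilon_\X(p)(\varphi)=\varphi(p)
\]
are morphisms, natural in $\A$ and $\X$. If all of them are isomorphisms, then $\D$ and $\E$ form a dual equivalence, called a \emph{full duality}. It is \emph{strong} if in addition $\fourT$ is injective in $\CX$, that is, every morphism into $\fourT$ from a closed substructure of some $\Y\in\CX$ extends to $\Y$; see \cite[Theorem~3.2.4]{CD}.

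We write $f_1$ and $f_2$ for the coordinates of any map $f$ into $\{0,1\}^2$. Note that if $x\in\D(\A)$, then $x_1$ preserves both $\leq_k$ and $\leq_t$, and $x_2=x_1\circ\neg$.

\section{A natural duality for distributive bilattices, with or without bounds}\label{sec:main}

We first show that $\four$ generates $\CA$, pairing a two-valued map with its negation as in \cite[Section~4]{CP}.

\begin{prop}\label{prop:sep}
$\CA=\ISP(\four)$, and $e_\A$ is injective for each $\A\in\CA$.
\end{prop}

\begin{proof}
Let $a\ne b$ in $\A$ and take $u$ as in Lemma~\ref{lem:prime} with $u(a)\ne u(b)$. One of $u$ and $u\circ\neg$ is a pre-bilattice homomorphism onto $\two^+$ and the other is one onto $\two^-$. Taken in that order, they are the coordinates of a homomorphism $\A\to\four$ which separates $a$ and $b$.
\end{proof}

\begin{thm}[Natural duality for distributive bilattices]\label{thm:main}
Let $(\CA,\CX)$ be $(\DB,\CP)$ or $(\DB_u,\CP_{01})$. Then
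\[
\CA=\ISP(\four)\quad\text{and}\quad\CX=\IScP(\fourT),
\]
the functors $\D$ and $\E$ form a dual equivalence between $\CA$ and $\CX$, and this duality is strong.
\end{thm}

\begin{proof}
There are four steps.

\smallskip
\noindent\textbf{Step 1: each $\varepsilon_\X$ is an embedding.}\newline
Let $p\nleqslant q$ in $\X\in\CX$, and let $\chi$ be the characteristic function of a clopen up-set containing $p$ and not $q$. In the unbounded case this set necessarily contains $\top$ and omits $\bot$. So $\varphi=(\chi,\chi)$ lies in $\E(\X)$, and $\varphi(p)\nleqslant_k\varphi(q)$. Thus $\varepsilon_\X$ reflects the order and, by compactness, is an isomorphism onto a closed substructure of $\fourT^{\E(\X)}$. Here $\E(\X)\ne\varnothing$: use a constant map in the bounded case, and $\top\nleqslant\bot$ otherwise. Conversely, closed substructures of powers of $\fourT$ lie in $\CX$, the coordinates supplying the required clopen up-sets. Hence $\CX=\IScP(\fourT)$.

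\smallskip
\noindent\textbf{Step 2: every morphism on a closed substructure of $\D(\A)$ is an evaluation.}\newline
Let $\X$ be a closed substructure of $\D(\A)$ and let $\varphi\in\E(\X)$. We seek $a\in A$ such that $\varphi(x)=x(a)$ for all $x\in X$. In the compact space $Z=X\times\{1,2\}$ consider the clopen sets
\[
U=\{\,(x,i)\mid\varphi_i(x)=1\,\}\qquad\text{and}\qquad[a]=\{\,(x,i)\mid x_i(a)=1\,\}\quad(a\in A).
\]
The map $a\mapsto[a]$ takes $\lor_k$ and $\land_k$ to $\cup$ and $\cap$, and we want $[a]=U$. We claim that
\begin{equation}\label{eq:two}
\text{if $(x,i)\in U$ and $(y,j)\in Z\setminus U$, then $x_i(a)=1$ and $y_j(a)=0$ for some $a\in A$.}
\end{equation}

Suppose that $i=j$. Then $x\nleqslant y$, since $\varphi_i$ preserves order. So $x_l(a)=1$ and $y_l(a)=0$ for some $a$ and $l$. If $l\ne i$, replace $a$ by $\neg a$.

Suppose that $i\ne j$. There are $b,c\in A$ with $x_i(b)=1$ and $y_j(c)=0$. In the bounded case take $1_k$ and $0_k$. In the unbounded case the previous paragraph supplies them, since $(\bot,i)\notin U$ and $(\top,j)\in U$. By \eqref{eq:ops}, the claim is now witnessed by
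\begin{equation}\label{eq:mix}
a=b\lor_t c\ \text{ if $i=1$},\qquad a=b\land_t c\ \text{ if $i=2$}.
\end{equation}

Fix $z\in U$. By \eqref{eq:two}, the complements of the sets $[a]$ containing $z$ cover the compact set $Z\setminus U$. A finite $k$-meet therefore gives $a_z\in A$ with $z\in[a_z]\subseteq U$. Finitely many of the sets $[a_z]$ cover $U$, and the $k$-join $a$ of the corresponding elements satisfies $[a]=U$. In the bounded case an empty meet or join is $1_k$ or $0_k$. In the unbounded case none occurs, since $U$ and $Z\setminus U$ are non-empty.

\smallskip
\noindent\textbf{Step 3: every homomorphism from $\E(\X)$ to $\four$ is an evaluation.}\newline
Let $\X\in\CX$ and $x\in\D\E(\X)$. Since $x_1$ determines $x$, it is enough to find $p\in X$ with $x_1(\varphi)=\varphi_1(p)$ for all $\varphi\in\E(\X)$. If $x_1$ is constant, we are in the unbounded case and $\bot$ or $\top$ will do. Otherwise consider the closed sets
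\[
C(\varphi,\psi)=\{\,p\in X\mid\varphi_1(p)=1,\ \psi_1(p)=0\,\},\qquad\text{where $x_1(\varphi)=1$ and $x_1(\psi)=0$.}
\]
None of them is empty. For if $\varphi_1\leq\psi_1$, then \eqref{eq:ops} gives
\begin{equation}\label{eq:zig}
\varphi\leq_k\varphi\lor_k\psi\leq_t\psi,
\end{equation}
and so $x_1(\varphi)\leq x_1(\psi)$. The family is closed under binary intersections, because
\[
C(\varphi,\psi)\cap C(\varphi',\psi')=C(\varphi\land_k\varphi',\psi\lor_k\psi').
\]
By compactness its members have a common point $p$. Every element of $\E(\X)$ occurs as some $\varphi$ or some $\psi$, so $p$ is as required.

\smallskip
\noindent\textbf{Step 4: the duality is full and strong.}\newline
Each $e_\A$ is an isomorphism by Proposition~\ref{prop:sep} and Step~2 with $\X=\D(\A)$. Each $\varepsilon_\X$ is an isomorphism by Steps~1 and~3. In particular every object of $\CX$ is isomorphic to some $\D(\A)$. By Step~2, any morphism into $\fourT$ from a closed substructure of $\D(\A)$ extends to a morphism $e_\A(a)$ on $\D(\A)$. So $\fourT$ is injective.
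\end{proof}

Strongness is also commonly expressed by saying that each closed substructure $\X$ of $\fourT^S$ is the solution set of a family of equations between terms. This form follows just as directly. Identify $\fourT^S$ with $\D(\mathbf F)$, where $\mathbf F\in\CA$ is free on $S$. The evaluation homomorphism $\mathbf F\to\E(\X)$ is onto by Step~2. A point of $\D(\mathbf F)$ satisfying all equations true on $X$ therefore factors through $\E(\X)$, and so lies in $X$ by Step~3.

\section{From the natural duality to the product representation}\label{sec:prod}

For a distributive lattice $\Lalg$, let $\Lalg\odot\Lalg$ be the bilattice on $L\times L$ with the operations \eqref{eq:ops} and with negation exchanging the coordinates. The classical representation now needs no translation between different dual spaces.

\begin{coro}[Product Representation Theorem]
Each $\A\in\CA$ is isomorphic to $\Lalg\odot\Lalg$, where $\Lalg$ is the distributive lattice $\CX(\D(\A),\twoT)$.
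\end{coro}

\begin{proof}
A morphism into $\fourT=\twoT^2$ is a pair of morphisms into $\twoT$. Hence $\A\cong\E\D(\A)=\Lalg\odot\Lalg$.
\end{proof}

\section{Dualities for distributive pre-bilattices}\label{sec:pre}

Negation served above only to tie the two coordinates together. Without it they become two independent sorts, and we obtain \cite[Theorems~10.2 and~10.3]{CP}.

Let $(\CA,\CX)$ now be $(\DPB,\CP)$ or $(\DPB_u,\CP_{01})$. The alter ego is the pair $(\twoT,\twoT)$, whose sorts are the universes of $\two^+$ and $\two^-$ under $\leq_k$. Powers, substructures and morphisms are formed sort by sort. For $\A\in\CA$ and $\X=(\X_1,\X_2)\in\CX\times\CX$, put
\[
\D(\A)=\bigl(\CA(\A,\two^+),\,\CA(\A,\two^-)\bigr),\qquad
\E(\X)=\CX(\X_1,\twoT)\times\CX(\X_2,\twoT),
\]
the latter with the operations \eqref{eq:ops}. Evaluation at $p\in X_i$ sends $\varphi=(\varphi_1,\varphi_2)$ to $\varphi_i(p)$.

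\begin{thm}[Natural duality for distributive pre-bilattices]
We have $\CA=\ISP(\two^+,\two^-)$ and $\CX\times\CX=\IScP\bigl((\twoT,\twoT)\bigr)$, and $\D$ and $\E$ form a strong duality between these categories.
\end{thm}

\begin{proof}
Lemma~\ref{lem:prime} takes the place of Proposition~\ref{prop:sep}. We follow the steps of Theorem~\ref{thm:main}.

In Step~1, given $p\nleqslant q$ in $\X_i$, take $\varphi_i=\chi$ and let the other component of $\varphi$ be any morphism.

In Step~2, let $Z=\{\,(x,i)\mid x\in X_i\,\}$ and read $x(a)$ for $x_i(a)$. When $i=j$, the relation $x\nleqslant y$ gives \eqref{eq:two} without use of negation. The case $i\ne j$ and the covering argument are unchanged.

In Step~3, a homomorphism $x\colon\E(\X)\to\two^+$ is treated exactly as $x_1$ was, with the sets $C(\varphi,\psi)$ formed in $X_1$. For $x\colon\E(\X)\to\two^-$, form them in $X_2$ from $\varphi_2$ and $\psi_2$. They are non-empty because $\varphi_2\leq\psi_2$ implies $\varphi\leq_k\varphi\lor_k\psi\geq_t\psi$, and hence $x(\varphi)\leq x(\psi)$ in $\two$.

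Step~4 is unchanged.
\end{proof}

\section{Concluding remarks}

The topology in our proof is classical. The covering argument in Step~2 is that of the lattice form of the Stone--Weierstrass theorem, and its reduction to pairs of points is the principle behind Baker--Pixley interpolation \cite{BP} and the NU Duality Theorem \cite{CD}. Step~3 follows the usual proof that a prime filter of clopen up-sets is determined by a point. The doubled space $X\times\{1,2\}$ corresponds to the space $\D(\A)\times\Omega$ which is used in \cite[Sections~6 and~7]{CP} to analyse the duality once it has been established.

What we add is that the three lines \eqref{eq:dist}, \eqref{eq:mix} and \eqref{eq:zig} suffice to make these arguments work for bilattices. They take the place of the congruence analysis, the classification of small algebras, the lists of subalgebras and the general duality theorems in \cite{CP}. Equally they take the place of the categorical equivalence and the transfer theorem in \cite{CPprod,CPtrans}. The saving is greatest in the unbounded case, where there are no constants with which to split an algebra into factors. The general methods of those papers apply to many further varieties, about which we make no claim.

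\end{document}
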